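\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem,xcolor}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\silp}{silp}\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}
\newcommand{\op}{\mathrm{op}}\newcommand{\D}{\mathrm D}
\newcommand{\Lot}{\otimes^{\mathbf L}}
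\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\title{A short proof of the silp--spli equality for group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Zhang and Dai proved that if a ring $R$ satisfies $\silp(R)=\spli(R)$, then so does every group ring $RG$. We give a short proof that treats all coefficient rings at once, using two explicit $\Z G$-modules. It needs no Gorenstein dimensions and no previously known case of the equality.
\end{abstract}

\section{Introduction}
For an associative unital ring $\Lambda$, the invariants of Gedrich and Gruenberg \cite{GG} are
\begin{align*}
\silp(\Lambda)&=\sup\{\id_\Lambda P:P\text{ a projective left }\Lambda\text{-module}\},\\
\spli(\Lambda)&=\sup\{\pd_\Lambda E:E\text{ an injective left }\Lambda\text{-module}\}.
\end{align*}
They can differ only if one is finite and the other is not. Over an Artin algebra they are the two self-injective dimensions, and their equality is the statement of the Gorenstein symmetry conjecture; see \cite[Chapter VII]{BR}. For general rings the equality fails: Chen and Ding recently found a ring with $\silp=1$ and $\spli=\infty$ \cite{CD}.

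For group rings there is a series of positive results. The inequality $\silp(kG)\leq\spli(kG)$, for commutative Noetherian $k$ of finite self-injective dimension, is in \cite[Theorem 2.4]{GG}. Emmanouil obtained $\silp(\Z G)=\spli(\Z G)$ by means of Mittag-Leffler conditions \cite{Emm}, a method developed further in \cite{ET,DZ}. Dalezios and Emmanouil covered all commutative $\aleph_0$-Noetherian coefficient rings \cite[Remark 25(ii)]{DE}. Zhang and Dai then proved the following theorem, in which the common values may be infinite.

\begin{theorem}[{\cite[Theorem 1.1]{ZD}}]\label{intro-main}
If a ring $R$ satisfies $\silp(R)=\spli(R)$, then
\[
\silp(RG)=\spli(RG)
\]
for every group $G$.
\end{theorem}

Their proof, the only earlier one we know, reduces to the commutative case. It compares $RG$ with $(\Z/n\Z)G$ through Gorenstein dimensions, and with group rings over subrings of $\Q$ through a square-zero argument in the derived category. It then decomposes $R$ prime by prime and applies a gluing theorem for central idempotents. It also relies on the comparison theorems of \cite{DE} and on the theory of weak characteristic modules \cite{KS}.

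None of these steps is needed below. Suppose $\silp(R)=\spli(R)<\infty$, and write $M^+=\Hom_\Z(M,\Q/\Z)$. We consider the $\Z G$-modules
\[
\Hom_R(RG,R)\qquad\text{and}\qquad (RG\otimes_R R^+)^+.
\]
If $\spli(RG)$ is finite, the first has finite projective dimension over $\Z G$, and this bounds $\silp(RG)$. If $\silp(RG)$ is finite, the second has finite flat dimension over $\Z G$, and this bounds $\spli(RG)$. Apart from textbook homological algebra \cite{Weibel}, the only result we quote is Jensen's 1970 theorem on flat modules, recalled in Section~2.

Several ingredients are old. The use of a coinduced module and diagonal actions to bound $\silp$ comes from \cite{GG}, and such splitting arguments are standard for characteristic modules; see \cite{KS} and \cite[Lemma 3.1 and Theorem 8.2]{ZD}. Section~4 is a version of the duality argument of \cite{Emm,ET}, including Emmanouil's passage to countable subgroups. We prove it directly, using a device with countable direct sums known from the work of Bazzoni and Herbera \cite{BH}. The new points are the choice of the two modules above and the observation that the splitting argument survives when the module is not $\Z$-flat and does not contain $\Z$. This is what makes the arithmetic of $R$ irrelevant.

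Modules are unital, and are left modules unless we say otherwise. Unadorned $\otimes$ and $\Hom$ are over $\Z$, and $X^{(\N)}$ is a countably infinite direct sum of copies of $X$. Throughout, $R$ is any ring, $G$ is any group, and
\[
A=RG,\qquad S=\Z G.
\]

\section{Preliminaries and restriction of scalars}
Jensen's theorem \cite[Proposition 6]{Jensen} reads as follows: if the finite projective dimensions of left $\Lambda$-modules have a common upper bound, then every flat left $\Lambda$-module has finite projective dimension. The remaining facts in this section are standard, and we include their short proofs.

\begin{proposition}\label{facts}
Let $\Lambda$ be a ring and $M$ a $\Lambda$-module.
\begin{enumerate}
\item If $\pd_\Lambda M<\infty$, then $\pd_\Lambda M$ and $\id_\Lambda M$ are at most $\silp(\Lambda)$.
\item If $\id_\Lambda M<\infty$, then $\pd_\Lambda M$ and $\id_\Lambda M$ are at most $\spli(\Lambda)$.
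\item If $\silp(\Lambda)<\infty$ and $\spli(\Lambda)<\infty$, then $\silp(\Lambda)=\spli(\Lambda)$.
\item If $\silp(\Lambda)<\infty$ and $\fd_\Lambda M<\infty$, then $\pd_\Lambda M\leq\silp(\Lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), let $M\neq0$ and $p=\pd_\Lambda M$. The functor $\Ext^p_\Lambda(M,-)$ is right exact and nonzero, so it is nonzero on some projective module. Hence $p\leq\silp(\Lambda)$. The bound on $\id_\Lambda M$ follows by induction on $p$, since an exact sequence $0\to M'\to P\to M\to0$ gives $\id_\Lambda M\leq\max\{\id_\Lambda P,\id_\Lambda M'\}$. Part (ii) is dual. For (iii), apply (i) to injective modules and (ii) to projective ones. Part (iv) follows from (i) and Jensen's theorem.
\end{proof}

The ring $A$ is free over $R$ on each side. So restriction to $R$ preserves projectives and injectives, the induction functor $A\otimes_R-$ does not raise projective or flat dimension, and the coinduction functor $\Hom_R(A,-)$ does not raise injective dimension. A projective $R$-module $P$ is an $R$-summand of the projective $A$-module $A\otimes_RP$, and an injective $R$-module $E$ is an $R$-summand of the injective $A$-module $\Hom_R(A,E)$. Therefore
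\begin{equation}\label{monotone}
\silp(R)\leq\silp(A),\qquad\spli(R)\leq\spli(A).
\end{equation}
We also restrict along the natural map $S\to A$; compare \cite[Lemma 5.1]{ZD}.

\begin{lemma}\label{restriction}
Every $A$-module $M$ satisfies
\[
\pd_SM\leq\pd_AM+1,\qquad\id_SM\leq\id_AM+1.
\]
\end{lemma}
\begin{proof}
The abelian group $R$ has a free resolution of length one. Tensoring it with $S$ gives a free resolution of length one of $A\cong S\otimes R$, as a left or as a right $S$-module. The left resolution shows that projective $A$-modules have $\pd_S\leq1$. Applying $(-)^+$ to the right resolution gives $\id_SA^+\leq1$. Each injective $A$-module is a summand of a product of copies of $A^+$, so it too has $\id_S\leq1$. Now restrict a projective resolution, or an injective coresolution, of $M$ and shift dimensions.
\end{proof}

Finally, let $C$ be a cochain complex of $A$-modules in degrees $0,\ldots,h$ whose terms have injective dimension at most $d$. Induction on $h$ gives $\Hom_{\D(A)}(N,C[j])=0$ for all modules $N$ and all $j>h+d$. Likewise, if $C$ is a chain complex in degrees $0,\ldots,h$ whose terms have flat dimension at most $d$, then $H_j(N\Lot_AC)=0$ for all right modules $N$ and all $j>h+d$. Thus, if a module $M$ is a retract of $C$ in the derived category $\D(A)$, then
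\begin{equation}\label{retract}
\id_AM\leq h+d\ \text{ in the first case},\qquad
\fd_AM\leq h+d\ \text{ in the second}.
\end{equation}

\section{Modules with an invariant element}
For an $S$-module $L$ and an $A$-module $M$, we make $L\otimes M$ and $\Hom(L,M)$ into $A$-modules by
\[
(rg)(\ell\otimes m)=g\ell\otimes rgm,\qquad
((rg)f)(\ell)=rg\,f(g^{-1}\ell)\qquad(r\in R,\ g\in G).
\]
There are the usual isomorphisms of $A$-modules
\begin{equation}\label{untwist}
S\otimes M\cong A\otimes_RM,\qquad\Hom(S,M)\cong\Hom_R(A,M),
\end{equation}
given by $g\otimes m\mapsto g\otimes g^{-1}m$ and $f\mapsto(g\mapsto gf(g^{-1}))$.

\begin{proposition}\label{test}
Let $W$ be an $S$-module and let $w\in W$ be fixed by $G$.
\begin{enumerate}
\item If $P$ is a projective $A$-module and the map $\Hom(W,P)\to P$, $f\mapsto f(w)$, is surjective, then
\[
\id_AP\leq\pd_SW+\silp(R).
\]
\item If $E$ is an injective $A$-module and the map $E\to W\otimes E$, $e\mapsto w\otimes e$, is injective, then
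\[
\fd_AE\leq\fd_SW+\spli(R).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that the right-hand sides are finite. Choose a resolution $L_\bullet\to W$ of length $h$, projective with $h=\pd_SW$ in (i), and flat with $h=\fd_SW$ in (ii). Let $\varepsilon:Q_\bullet\to\Z$ be a projective resolution of the trivial $S$-module, and lift the $S$-map $\Z\to W$, $1\mapsto w$, to a chain map $Q_\bullet\to L_\bullet$. As a map of complexes of abelian groups, $\varepsilon$ is a homotopy equivalence. So $\Hom(\varepsilon,P)$ and $\varepsilon\otimes E$ are quasi-isomorphisms.

(i) Evaluation at $w$ is $A$-linear and surjective, so it has an $A$-linear section $\sigma$. The composite
\[
P\xrightarrow{\ \sigma\ }\Hom(W,P)\longrightarrow\Hom(L_\bullet,P)\longrightarrow\Hom(Q_\bullet,P)
\]
equals $\Hom(\varepsilon,P)$. Hence $P$ is a retract of $\Hom(L_\bullet,P)$ in $\D(A)$. By \eqref{untwist}, each $\Hom(L_i,P)$ is a summand of a product of copies of $\Hom_R(A,P)$, and
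\[
\id_A\Hom_R(A,P)\leq\id_RP\leq\silp(R).
\]
Now apply \eqref{retract}.

(ii) The map $e\mapsto w\otimes e$ is $A$-linear and injective, so it has an $A$-linear retraction $\rho$. The composite
\[
Q_\bullet\otimes E\longrightarrow L_\bullet\otimes E\longrightarrow W\otimes E\xrightarrow{\ \rho\ }E
\]
equals $\varepsilon\otimes E$. Hence $E$ is a retract of $L_\bullet\otimes E$ in $\D(A)$. Each $L_i$ is a filtered colimit of finitely generated free $S$-modules. By \eqref{untwist}, $L_i\otimes E$ is then a filtered colimit of finite direct sums of copies of $A\otimes_RE$. Since $\Tor$ commutes with filtered colimits,
\[
\fd_A(L_i\otimes E)\leq\fd_A(A\otimes_RE)\leq\fd_RE\leq\spli(R).
\]
Apply \eqref{retract} again.
\end{proof}

\section{Flat dimension of character modules}
\begin{lemma}\label{countable}
Let $\Lambda$ be a countable ring and $X$ a $\Lambda$-module with $\id_\Lambda X^{(\N)}\leq m<\infty$. Then the right module $X^+$ has flat dimension at most $m$.
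\end{lemma}
\begin{proof}
Put $j=m+1$. It suffices to show that $\Tor_j^\Lambda(X^+,M)=0$ for every cyclic module $M$. As $M$ is countable, it has a free resolution $(F_\bullet,\partial)$ in which each $F_i$ has a countable basis $B_i$. Let $C^i=\Hom_\Lambda(F_i,X)=X^{B_i}$, with differential $\delta f=f\partial$. The rule $(\varphi\otimes p)(f)=\varphi(f(p))$ identifies
\[
X^+\otimes_\Lambda F_i=(X^+)^{(B_i)}
\]
with the group of additive maps $X^{B_i}\to\Q/\Z$ that depend on only finitely many coordinates. Under this identification the boundary of $z$ is $z\circ\delta$.

Let $z\in X^+\otimes_\Lambda F_j$ be a cycle, so that $z$ vanishes on $\delta C^{j-1}$. Since $X$ is a summand of $X^{(\N)}$, we have $\Ext^j_\Lambda(M,X)=0$, and so $\delta C^{j-1}$ is the kernel of $\delta$ on $C^j$. We can therefore define an additive map
\[
y:\delta C^j\longrightarrow\Q/\Z,\qquad y(\delta u)=z(u).
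\]

We claim that there is a finite set $T\subseteq B_{j+1}$ such that $y(f)=0$ whenever $f\in\delta C^j$ vanishes on $T$. Suppose not. Write $B_{j+1}$ as an increasing union of finite sets $T_k$, and choose $f_k\in\delta C^j$ vanishing on $T_k$ with $y(f_k)\neq0$. Each basis element is killed by almost all $f_k$, so the $f_k$ are the components of a cocycle $F_{j+1}\to X^{(\N)}$. Since $\Ext_\Lambda^{j+1}(M,X^{(\N)})=0$, this cocycle is the coboundary of a map $(u_k)_k:F_j\to X^{(\N)}$. For large $k$, the component $u_k$ vanishes on the finitely many basis elements on which $z$ depends. Then $y(f_k)=y(\delta u_k)=z(u_k)=0$, a contradiction.

By the claim, $y$ factors through the image of $\delta C^j$ in $X^T$. As $\Q/\Z$ is divisible, the induced map on this image extends to $X^T$. The extension is an element of $X^+\otimes_\Lambda F_{j+1}$ whose boundary is $y\circ\delta=z$.
\end{proof}

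For an $S$-module $X$, we regard $X^+$ as a left $S$-module by $(g\varphi)(x)=\varphi(g^{-1}x)$. This change of side does not affect flat dimension.

\begin{proposition}\label{duality}
For every group $G$ and every $S$-module $X$,
\[
\fd_SX^+\leq\id_SX^{(\N)}.
\]
\end{proposition}
\begin{proof}
Suppose $m=\id_SX^{(\N)}$ is finite, and let $H\leq G$ be countable. Restriction to $\Z H$ preserves injectives, so Lemma~\ref{countable} gives $\fd_{\Z H}X^+\leq m$. Let $N$ be a right $S$-module. A free $S$-resolution of $N$ is free over each $\Z H$, and the tensor product over $S$ is the filtered colimit of the tensor products over the rings $\Z H$, with $H$ countable. Hence
\[
\Tor^S_{m+1}(N,X^+)=\varinjlim_H\Tor_{m+1}^{\Z H}(N,X^+)=0.\qedhere
\]
\end{proof}

\section{Two test modules and the main theorem}
\begin{proposition}\label{first}
If $\silp(R)$ and $\spli(A)$ are finite, then $\silp(A)$ is finite.
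\end{proposition}
\begin{proof}
Let $W=\Hom_R(A,R)$, the module of all functions $G\to R$, and let $w$ be the constant function $1$. It is fixed by $G$. Since $\id_AW\leq\id_RR<\infty$, Proposition~\ref{facts}(ii) gives $\pd_AW\leq\spli(A)$. By Lemma~\ref{restriction},
\[
\pd_SW\leq\spli(A)+1.
\]
Let $P$ be a projective $A$-module and $p\in P$. The additive map $W\to P$, $\varphi\mapsto\varphi(1)p$, sends $w$ to $p$. So evaluation at $w$ is surjective, and Proposition~\ref{test}(i) gives
\[
\id_AP\leq\spli(A)+1+\silp(R).\qedhere
\]
\end{proof}

\begin{proposition}\label{second}
If $\spli(R)$ and $\silp(A)$ are finite, then $\spli(A)$ is finite.
\end{proposition}
\begin{proof}
Let
\[
X=A\otimes_RR^+=\bigoplus_{g\in G}g\otimes R^+,\qquad W=X^+.
\]
The left $R$-module $R^+$ is injective, so $\pd_AX^{(\N)}=\pd_AX\leq\spli(R)<\infty$. Proposition~\ref{facts}(i) gives $\id_AX^{(\N)}\leq\silp(A)$. By Proposition~\ref{duality} and Lemma~\ref{restriction},
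\[
\fd_SW\leq\id_SX^{(\N)}\leq\silp(A)+1.
\]
Define $w\in W$ by $w(g\otimes\chi)=\chi(1)$. It is fixed by $G$.

Let $E$ be an injective $A$-module and $0\neq e\in E$. Choose $\lambda\in E^+$ with $\lambda(e)\neq0$, and for $x\in E$ define $\lambda_x\in R^+$ by $\lambda_x(r)=\lambda(rx)$. The additive map
\[
W\otimes E\longrightarrow\Q/\Z,\qquad\varphi\otimes x\longmapsto\varphi(1\otimes\lambda_x),
\]
sends $w\otimes e$ to $\lambda(e)$, so $w\otimes e\neq0$. Proposition~\ref{test}(ii) now shows that $\fd_AE<\infty$, and Proposition~\ref{facts}(iv) gives $\pd_AE\leq\silp(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-main}]
If $\silp(R)=\spli(R)=\infty$, then both invariants of $A$ are infinite by \eqref{monotone}. If $\silp(R)=\spli(R)<\infty$, then Propositions~\ref{first} and~\ref{second} show that the two invariants of $A$ are both finite or both infinite. In the finite case they are equal by Proposition~\ref{facts}(iii).
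\end{proof}

\begin{remark}
For $R=\mathbb F_p$, both test modules are the module of all functions $G\to\mathbb F_p$, which is killed by $p$. So they need not be weak characteristic modules over $\Z$, and the complexes $\Hom(L_\bullet,P)$ and $L_\bullet\otimes E$ in Proposition~\ref{test} need not be resolutions. The proof uses only that $P$ and $E$ are retracts of them in $\D(A)$. For $R=\Z$, the argument reproves Emmanouil's equality $\silp(\Z G)=\spli(\Z G)$.
\end{remark}

\end{document}
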